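\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\diam}{{\sf diam}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\pot}{{\sf pot}}
\newcommand{\Bx}{\hfill\ensuremath{\Box}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Exact $t$-Pebbling in Diameter Two, and Counterexamples Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling move trades two pebbles on a vertex for one pebble on a neighbor. The $t$-pebbling number $\pi_t(G)$ is the least number of pebbles that, however they are placed, can deliver $t$ pebbles to any chosen vertex. Herscovici, Hester, and Hurlbert proved that $\pi_t(G)\le\pi(G)+4t-4$ when $G$ has diameter two.

We determine $\pi_t(G)$ exactly for every such graph. It equals $\max\{n+2t-2,\ n+4t-\kappa^*-2\}$, where $\kappa^*$ is the connectivity, reduced by one for two explicit families. The same number of pebbles reaches every target distribution of size $t$, so the Target Conjecture holds in diameter two.

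We also show that the conjectured bound $\pi_t(G)\le\pi(G)+2^d(t-1)$ fails in every diameter $d\ge3$, and that the Target Conjecture is false for general graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with $n$ vertices and vertex connectivity $\kappa$. A \emph{distribution} $C$ assigns $C(v)\ge0$ pebbles to each vertex $v$, and its \emph{size} $|C|$ is the total number of pebbles. A vertex is \emph{empty}, \emph{occupied}, \emph{odd}, or \emph{even} according to the value of $C(v)$. The \emph{potential} of a vertex set $K$ is $\pot(K)=\sum_{v\in K}\lfloor C(v)/2\rfloor$, and $\pot(C)$ is the potential of the whole vertex set. We write $N(K)$ for the set of vertices outside $K$ with a neighbor in $K$, and we abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

\noindent\textbf{Definition}: A \emph{pebbling move} removes two pebbles from a vertex and adds one to a neighbor. We say that $C$ \emph{reaches} a distribution $D$ if some sequence of moves leaves at least $D(v)$ pebbles on every $v$. The vertices with $D(v)>0$ are the \emph{targets}.

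\noindent\textbf{Definitions}: The number $\pi(G,t)$ is the least $m$ such that every distribution of size at least $m$ reaches every $D$ of size $t$. Allowing only those $D$ that have a single target gives the \emph{$t$-pebbling number} $\pi_t(G)$. Thus $\pi_t(G)\le\pi(G,t)$. We put $\pi(G)=\pi_1(G)$.

Herscovici, Hester, and Hurlbert~\cite{HHH} proved that $\pi_t(G)\le\pi(G)+4t-4$ in diameter two. They conjectured that every graph of diameter $d$ satisfies, for all $t$,
\begin{align}
\pi_{t+1}(G)&\le\pi_t(G)+2^d,\label{c1}\\
\pi_t(G)&\le\pi(G)+2^d(t-1),\label{c2}\\
\pi(G,t)&=\pi_t(G).\label{c3}
\end{align}
Statement (\ref{c1}) implies (\ref{c2}). Statement (\ref{c3}) is now called the (Weak) Target Conjecture.

The paper is arranged as follows. Our main result, Theorem~\ref{main}, replaces the bound of~\cite{HHH} by an exact formula, valid for every graph of diameter two and every $t$. It proves (\ref{c1}) and (\ref{c3}) for these graphs and gives a polynomial-time algorithm for $\pi_t$. Theorem~\ref{three} shows that (\ref{c1}) and (\ref{c2}) fail in every larger diameter, so they hold for all graphs of diameter $d$ exactly when $d\le2$. In Section~\ref{ext} we disprove (\ref{c3}), already for $t=2$.

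\section{$t$-Pebbling}

Section~\ref{prior} recalls earlier results, and Section~\ref{count} gives the inequality behind our lower bounds. We prove the main theorem in Section~\ref{d2}, discuss computation in Section~\ref{alg}, and turn to larger diameters in Section~\ref{large}.

\subsection{Earlier Results}\label{prior}

Pachter, Snevily, and Voxman~\cite{PSV} showed that $\pi(G)\le n+1$ in diameter two. Clarke, Hochberg, and Hurlbert~\cite{CHH} characterized equality (see also~\cite{BS}). For general $t$, the closest result to ours is the following.

\begin{theorem}[Alc\'on, Gutierrez, and Hurlbert~\cite{AGH}]\label{agh}
If $G$ has diameter two and some vertex is adjacent to all others, then $\pi_t(G)=\max\{n+2t-2,\ n+4t-\kappa-2\}$.
\end{theorem}

Those authors left graphs without such a vertex for future work. Hurlbert and Seddiq~\cite{HS} obtained the same value, together with (\ref{c3}), for the Kneser graphs $K(m,2)$. From~\cite{AGH} we borrow two lower-bound distributions and the idea of using Menger's theorem to move pebbles along occupied paths. From~\cite{HHH} we borrow the reduction to distributions with no solution of cost at most four.

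We use two standard tools. The first is the augmenting form of Menger's theorem.

\begin{theorem}[Menger; see~\cite{Sch}]\label{menger}
Let $\mathcal L$ be a family of $k$ disjoint paths from a set $A$ to a set $B$ in a digraph. Either there are $k+1$ such paths whose first and last vertices include those of $\mathcal L$, or some set consisting of one vertex from each path of $\mathcal L$ meets every path from $A$ to $B$.
\end{theorem}

\begin{lemma}[No-Cycle Lemma~\cite{Moews,MC}]\label{nocycle}
The moves of a shortest sequence reaching $D$ from $C$, viewed as arcs, contain no directed cycle.
\end{lemma}

In a shortest sequence every move lies on a directed path of moves ending at a target, since a move into a non-target that sends nothing could be omitted.

\subsection{A Counting Bound}\label{count}

\begin{lemma}\label{flow}
Suppose that a sequence of moves reaches $D$ from $C$, and that all targets are empty in $C$. Let $K$ be a vertex set, and let $W\subseteq K$ consist of empty non-targets. Let $\alpha$ moves leave $K$, let $\beta$ moves enter $K$, and let $\mu$ moves start in $W$. Then
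\[ \alpha-\beta+\mu\le\pot(K)-\sum_{v\in K}D(v). \]
In particular, taking $K=V(G)$ gives $\mu\le\pot(C)-|D|$.
\end{lemma}
\textbf{Proof}: If $o$ moves leave $v$ and $i$ moves enter it, then $2o\le C(v)+i-D(v)$. Hence $o-i\le\lfloor C(v)/2\rfloor-D(v)$ for every $v$, and $(o-i)+o\le0$ for $v\in W$. Sum over $K$.\Bx

\subsection{Graphs of Diameter 2}\label{d2}

The formula of Theorem~\ref{agh} needs a correction for the following graphs.

\noindent\textbf{Definition}: A graph $G$ is \emph{framed} if $\kappa\in\{2,3\}$ and there are distinct vertices $v_0,\ldots,v_\kappa$ and $w_{ij}$ ($0\le i<j\le\kappa$) with this property: every path joining two of these vertices with no common subscript has some $w_{ij}$ in its interior. Put $\kappa^*=\kappa-1$ if $G$ is framed, and $\kappa^*=\kappa$ otherwise.

For an example with either value of $\kappa$, subdivide each edge of $K_{\kappa+1}$ once, and join two subdivision vertices when their edges share an end.

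\begin{theorem}\label{main}
If $G$ has diameter two, then for every $t\ge1$,
\[ \pi_t(G)=\pi(G,t)=\max\{n+2t-2,\ n+4t-\kappa^*-2\}. \]
\end{theorem}

Throughout this subsection $G$ has diameter two. The theorem will follow from two propositions.

\begin{proposition}\label{lower}
We have $\pi_t(G)\ge\max\{n+2t-2,\ n+4t-\kappa^*-2\}$.
\end{proposition}
\textbf{Proof}: We give three distributions that cannot move $t$ pebbles to a vertex $r$. In each, $r$ is empty and every unmentioned vertex has one pebble.

First, put $2t-1$ pebbles on one vertex. The size is $n+2t-3$ and the potential is $t-1$, which is too small by Lemma~\ref{flow}.

Second, let $W$ be a minimum cut separating $r$ from a vertex $v$. Leave $W$ empty and put $4t-1$ pebbles on $v$. The size is $n+4t-\kappa-3$. By Lemma~\ref{flow}, at least $t$ moves must enter the component of $r$ in $G-W$, while at most $t-1$ moves can start in $W$.

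Third, suppose $G$ is framed. Let $r=v_0$, leave the set $W$ of all $w_{ij}$ empty, put $4t-1$ pebbles on $v_1$, and put three on each of $v_2,\ldots,v_\kappa$. The size is $n+4t-\kappa-2$ and the potential is $2t+\kappa-2$. The components $K_i\ni v_i$ of $G-W$ are distinct, and every vertex of $N(K_i)$ has the subscript $i$.

Suppose $t$ pebbles reach $r$. By Lemma~\ref{flow}, at least $t$ moves enter $K_0$, and at most $t+\kappa-2$ start in $W$. Fix $t$ moves entering $K_0$. If no other move starts in $W$, then $w_{0i}$ receives at most $\pot(K_i)$ pebbles, and at most $t-1$ moves enter $K_0$. So $\kappa=3$ and exactly one other move starts in $W$, say at $y$.

These $t+1$ moves spend $2t+2$ pebbles. By Lemma~\ref{flow}, $W$ receives at most $\pot(K_i)$ pebbles from each $K_i$, which is $2t+1$ in all, and at most one further pebble resulting from the move at $y$. So all of these pebbles arrive, and all are spent. The further pebble lands on a vertex $y'\in W$ that equals $y$ or is joined to it by a path with no interior vertex in $W$. Thus $y$ and $y'$ share a subscript.

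For each $i\in\{1,2,3\}$, the number $\pot(K_i)$ is odd, while $w_{0i}$ receives an even number of pebbles. Hence either $y'=w_{0i}$, or $y$ has the subscript $i$ and not the subscript $0$. This holds for all three $i$ only if $y$ and $y'$ share no subscript, a contradiction.\Bx

\begin{proposition}\label{upper}
If $|D|=t$, $\pot(C)\ge t$, and $|C|\ge n+4t-\kappa^*-2$, then $C$ reaches $D$.
\end{proposition}

We regard a target $x$ as $D(x)$ separate copies, called \emph{demands}. Paths may end at different copies of one vertex and still count as disjoint. Copies are discarded whenever a set is used as a vertex cut of $G$.

\noindent\textbf{Definitions}: A vertex is \emph{big} if it has at least two pebbles. A \emph{gate} of a big vertex is a common neighbor of it and a target. We call $C$ \emph{reduced} if
\begin{itemize}
\item all targets are empty and have no big neighbor,
\item no vertex has more than three pebbles, and
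\item every gate is empty and has exactly one big neighbor.
\end{itemize}

The reduced case is the heart of the proof. \emph{Until the end of Lemma~\ref{nofull} and Lemma~\ref{reduced}, assume that $C$ is reduced, satisfies the hypotheses of Proposition~\ref{upper}, and does not reach $D$.} Call a big vertex a \emph{$2$} or a \emph{$3$} according to its number of pebbles, and let $n_3$ be the number of $3$'s.

\noindent\textbf{Definitions}: A \emph{track} is a path in the digraph that has an arc from each occupied vertex to each neighbor that is not a $2$. Its interior vertices are odd. A \emph{route} is a track from a big vertex, its \emph{sender}, that ends either at a demand or at a gate of another big vertex, its \emph{partner}. It \emph{serves} that demand, or a demand adjacent to that gate. A \emph{packing} is a family of disjoint routes serving different demands, in which all senders and partners are distinct. A big vertex that is neither a sender nor a partner is \emph{free}.

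A sender can pass one pebble along its track, using two of its own pebbles and one from each interior vertex. A partner supplies the second pebble on the gate. A partner that is a $3$ may also be an interior vertex, since it has a pebble to spare. So the routes of a packing meet their demands simultaneously, and a packing has $k<t$ routes.

Given a packing, let $p_2$ and $p_3$ count the partners that are $2$'s and $3$'s, so that $p_2+p_3\le k$. Fix an unserved demand $\bar r$, at a target $r$. For each big $u$ fix a gate $a_u$. If $u$ is a partner, $a_u$ is the end of its route, and otherwise $a_u$ is adjacent to $r$. Let $H$ be the set of empty vertices other than $r$ and the $a_u$. Its size $h$ does not depend on these choices, and $|C|=n+n_3-h-1$.

Four pebbles on one vertex can meet any demand. So if $k$ routes can be executed while forming $q$ further piles of four, then $k+q\le t-1$. The hypothesis on $|C|$ then gives
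\begin{equation}\label{star}
\kappa+n_3-h\ \ge\ \kappa^*+n_3-h\ \ge\ 4t-1\ \ge\ 4(k+q)+3.
\end{equation}
We shall contradict (\ref{star}) by finding small cuts.

\begin{lemma}\label{nofull}
Every packing leaves some $3$ free.
\end{lemma}
\textbf{Proof}: Suppose not. Among packings with no free $3$, choose $\mathcal P$ with the largest number $k$ of routes. Let $Y$ be its set of ends, let $S$ be the set of big vertices that are not partners, and let $T$ be the set of $3$'s in $S$. Then $n_3=|T|+p_3$ and $|T|\le k$. We first note:
\begin{itemize}
\item[($\dagger$)] There are no $k+1$ disjoint tracks from $S$ to $Y+\bar r$, nor from $S-u$ to $Y+a_u$ for any $u\in S$.
\end{itemize}
Otherwise Theorem~\ref{menger} would extend the routes that start in $T$, or in $T-u$, to such a family. This would be a larger packing with no free $3$.

\smallskip\noindent\emph{Case 1: $|S|=k$.} There are $\pot(C)\ge t>k$ big vertices, so some route has a partner $u$. Let it serve $\bar r'$. By maximality there are no $k+1$ disjoint tracks from $S+u$ to $(Y-a_u)+\bar r+\bar r'$, so some set $X$ of size at most $k$ meets all such tracks. It misses some $v\in S+u$. It meets the other $k-1$ routes, so it also misses $\bar r$ or $\bar r'$. Let $r''$ be the target carrying the missed demand.

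Let $Z$ consist of $X$, the partners other than $u$ that are $2$'s, and all empty vertices except $r''$ and the gates in $Y-a_u$. Then $Z$ separates $v$ from $r''$. Indeed, stop a path that avoids $Z$ at its first empty vertex, and restart it at its last vertex in $S+u$; the result is a track missing $X$. Hence $\kappa\le k+p_2+(h+k+1)$. This gives $\kappa+n_3-h\le4k+1$, contrary to (\ref{star}).

\smallskip\noindent\emph{Case 2: $|S|>k$.} Call $v\in S$ \emph{avoidable} if $G-v$ contains $k$ disjoint tracks from $S-v$ to $Y$. Every free vertex is avoidable, being a $2$. Choose an avoidable $v$, taking a $3$ if possible. We build a cut around $v$ from two separators.

\emph{The first separator.} Replace $v$ by $n$ copies, each with an incoming arc from every occupied neighbor of $v$ and no outgoing arc. Take a largest family $\mathcal L$ of disjoint tracks from $S-v$ to $Y$ and these copies. We may assume that it covers $Y$ and, after shortening, that no interior vertex lies in $S$. Say $g$ of its tracks end at copies of $v$.

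Some set $X$ of size $k+g$ meets all tracks from $S-v$ to $Y$ and the copies. Let $R=R(X)$ be the set of occupied vertices reachable from $S-v$ by tracks disjoint from $X$, and choose $X$ with $R$ minimal. Each track of $\mathcal L$ has exactly one vertex in $X$. Its earlier vertices lie in $R$, and its later ones do not. Let $X_0$ be the set of the $k$ vertices of $X$ on the tracks to $Y$, and let $c$ be the number of $2$'s in $X_0$. A $2$ can occur on a track only as its first vertex.

If $v$ is a $2$, then no $3$ is avoidable. So every vertex of $T$ lies on, and therefore starts, one of the tracks of $\mathcal L$ to $Y$. Hence $c+|T|\le k$.

If $v$ is a $3$, then $g=0$ by ($\dagger$), since a track to $v$ continues to $a_v$. The routes starting in $T-v$ extend to $k$ disjoint tracks from $S-v$ to $Y$ in $G-v$, and these cover $X$. Hence $c+|T|\le k+1$.

\emph{Claim.} If $s\in S-v$ lies in $R$, or is a $3$ with a neighbor in $R$, then there are $k+g$ disjoint tracks from $S-v-s$ to $X$ with all vertices but the last in $R$.

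If not, some $X_1\subseteq R\cup X$ of size less than $k+g$ meets all such tracks. Then $X_1+s$ is another choice for $X$, and $R(X_1+s)\subseteq R$. Minimality forces equality, and so $X_1+s=X$. Thus $s\in X$ is a $3$ with a neighbor in $R$. A track through $R$ to $s$ now misses $X_1=X-s$. This contradiction proves the claim.

\emph{The second separator.} Let $E$ consist of those $s\in S\cap X_0$ that are $2$'s or have no neighbor in $R$. Restore $v$, and delete $R$ and $X\setminus X_0$. Consider tracks from $X_0+v$ to
\[ Y^+=(Y+\bar r)\cup\{a_s: s\in(S-v)\setminus E\}. \]
The final segments of $\mathcal L$ give $k$ disjoint ones, ending in $Y$.

Suppose these augment to $k+1$ tracks with a new end $y$. Prepend disjoint tracks from $S-v$ through $R$ to $X_0$. If $y=a_s$, we can arrange that none of them starts at $s$: use $\mathcal L$ when $s\in X\setminus X_0$, and the claim otherwise. The result violates ($\dagger$). So a set $X'$, with one vertex on each final segment, meets all these tracks.

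\emph{The cut.} Let $Z$ be the union of $X'$, $X\setminus(E\cap T)$, $\{a_s:s\in E+v\}$, $H$, and the set of partners that are $2$'s. Since $|E|=|E\cap T|+c$,
\[ |Z|\le 2k+g+c+1+p_2+h. \]
Suppose a path from $v$ to $r$ avoids $Z$. Stop it at its first empty vertex, which lies in $Y^+$, and call the result $Q$.

We check that $Q$ misses $R$. Otherwise consider the predecessor of its first vertex in $R$. This is not $v$, since no track from $S-v$ to an unused copy of $v$ misses $X$. So the predecessor is odd or in $S-v$, and it lies outside $R$. It therefore belongs to $X$, and hence to $E\cap T$. But vertices of $E\cap T$ have no neighbor in $R$.

Every $2$ other than $v$ lies in $R$ or $Z$. So $Q$ is a track from $v$ to $Y^+$ that survives the deletion and misses $X'$, which is impossible. Thus $Z$ is a cut, and
\[ \kappa+n_3-h\le 3k+(c+|T|)+g+1. \]
If $v$ is a $3$, the right side is at most $4k+2$. If $v$ is a $2$, it is at most $4k+g+1$. In that case $\mathcal L$ serves $k$ demands and leaves $g+2$ pebbles on $v$. These form $q=\lfloor(g+2)/4\rfloor$ piles of four, and $g+1\le4q+2$. Both cases contradict (\ref{star}).\Bx

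\begin{lemma}\label{reduced}
Proposition~\ref{upper} holds when $C$ is reduced.
\end{lemma}
\textbf{Proof}: Define a \emph{$3$-packing} like a packing, except that every sender is a $3$ and a route may also end at a $2$, which is then its partner. Such a route becomes an ordinary one if we reverse it and continue to a gate of the old sender. So Lemma~\ref{nofull} applies, and every $3$-packing leaves a $3$ free.

Choose a $3$-packing with the largest number $k$ of routes. By shortening routes, we may assume that no free $3$ lies on one. Define $r$, $a_u$, $H$, $p_2$, and $p_3$ as before. If a route ends at a $2$, say $u$, take $a_u$ adjacent to the demand that it serves.

Form $G'$ by contracting the edge $ua_u$ for every $2$, say $u$, and regard the merged vertex as an empty gate of $u$. Each route is now a track of $G'$. A cut of $G'$ whose merged vertices all come from partners gives a cut of $G$ with at most $p_2$ more vertices.

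The \emph{territory} of a free $3$ is its component in the subgraph induced by the odd vertices on no route. By maximality, a territory is not adjacent to $r$. Nor does it contain, or have a neighbor equal to, another free big vertex $u$ or its gate $a_u$. In particular, territories are disjoint and nonadjacent.

If three territories have a common neighbor $w$ in $G$, two of them can each send a pebble to $w$. From there one pebble travels to the third free $3$ and makes a pile of four. Remove such triples greedily, say $q$ of them. Let $K_1,\ldots,K_\ell$ be the remaining territories, with free $3$'s $v_1,\ldots,v_\ell$. Then
\begin{equation}\label{n3}
n_3=k+p_3+3q+\ell.
\end{equation}

Say that $K_i$ \emph{touches} a route at $w$ if $w$ is a vertex of the route, not a demand, that is adjacent to $K_i$ in $G'$. Let $\rho$ be a route with sender $u$, and let $i\ne j$.
\begin{itemize}
\item[(a)] If $K_i$ and $K_j$ touch $\rho$ at $w$ and $w'$, then $w=w'$. For if $w$ came first, we could route $u$ through $w$ and $v_i$ to $a_{v_i}$, and route $v_j$ through $w'$ to the end of $\rho$.
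\item[(b)] If $K_j$ touches $\rho$, then $K_i$ is not adjacent to $a_u$. For otherwise $v_j$ could replace $u$ as sender, and $v_i$ could be routed to $a_u$.
\end{itemize}
In both cases we would gain a route. A route is \emph{private} to $K_i$ if $K_i$ is the only one of $K_1,\ldots,K_\ell$ that touches it.

\smallskip\noindent\emph{Case 1: every $K_i$ has a private route.} This includes $\ell=0$. Let $v=v_1$, or let $v$ be any free $3$ if $\ell=0$. For $2\le j\le\ell$, let $K_j$ touch its private route $\rho_j$ at $w_j$, and let $u_j$ be the sender of $\rho_j$. Call these $f=\max\{\ell-1,0\}$ routes \emph{frozen}, and delete the vertices $w_j$ from $G'$.

The \emph{sources} are $v$ and the senders of the unfrozen routes. The \emph{sinks}, at which tracks must stop, are the ends of the unfrozen routes together with
\begin{itemize}
\item $\bar r$, and $a_u$ for each free big vertex $u\ne v$;
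\item for each $j\ge2$, the gate $a_{u_j}$, the vertices of $K_j$, and the vertices of $\rho_j$ other than $w_j$ and demands.
\end{itemize}
Suppose the unfrozen routes augment to $k-f+1$ tracks with a new end $y$. A sink of the first kind gives a new route directly. For the second kind we gain a route as follows.
\begin{itemize}
\item If $y\in K_j$, continue through $v_j$ to $a_{v_j}$.
\item If $y=a_{u_j}$, or $y$ precedes $w_j$ on $\rho_j$, finish at $a_{u_j}$, going backward along $\rho_j$ if necessary. Then let $v_j$ take over $\rho_j$ from $w_j$.
\item If $y$ follows $w_j$, continue along $\rho_j$. Then route $u_j$ through $w_j$ and $v_j$ to $a_{v_j}$.
\end{itemize}
All of these contradict maximality. So a set $X$, with one vertex on each unfrozen route, meets every track from a source to a sink.

Together, $X$, the $w_j$, the set $H$, and the gates $a_u$ of the sources separate $v$ from $r$ in $G'$. Indeed, a path avoiding them meets a sink no later than its first empty vertex. Hence $\kappa\le k+h+(k-f+1)+p_2$. With (\ref{n3}) this gives $\kappa+n_3-h\le4k+3q+2$, contrary to (\ref{star}).

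\smallskip\noindent\emph{Case 2: some territory, say $K_1$, has no private route.} For each route $\rho$ choose a vertex $z_\rho$ of $G'$. If two of the $K_i$ touch $\rho$, it is the unique vertex where they do so, by (a). Otherwise it is the gate $a_u$ of the sender $u$. Let $Z\subseteq V(G)$ correspond to $H$, $a_{v_1}$, and the $z_\rho$. Then $|Z|\le h+1+k+p_2$, and $N(K_1)\subseteq Z$ by (a) and (b).

For $i<j$, let $w_{ij}$ be a common neighbor of $v_i$ and $v_j$ in $G$. No triple remains, so these vertices are distinct, and $w_{ij}\notin N(K_1)$ when $i\ge2$. Each $w_{ij}$ belongs to $Z$: it has two big neighbors, so it either lies in $H$ or is a vertex where $K_i$ and $K_j$ touch a route. Since $N(K_1)$ separates $v_1$ from $r$,
\[ \kappa\le|N(K_1)|\le h+1+k+p_2-\binom{\ell-1}{2}. \]
With (\ref{n3}) we obtain
\[ \kappa+n_3-h\le3(k+q)+\ell+1-\binom{\ell-1}{2}\le3(k+q)+3. \]
Comparison with (\ref{star}) forces
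\[ k=q=0,\qquad t=1,\qquad \ell\in\{2,3\},\qquad \kappa^*=\kappa=h+1-\binom{\ell-1}{2}. \]
We finish by showing that $G$ is framed, which contradicts $\kappa^*=\kappa$.

There are no routes, so the bound on $|N(K_1)|$ applies to every $K_i$ and is tight. Thus $N(K_i)$ is $H+a_{v_i}$, less the vertex $w_{jl}$ without the subscript $i$ when $\ell=3$. When $\ell=3$, any vertex of $H$ other than the three $w_{ij}$ would be adjacent to all three territories, so $h=3$. For either $\ell$, every vertex of $H$ is adjacent to two territories.

There are no $2$'s. For a $2$ would have a common neighbor $w\in H$ with $v_1$. The two could each send a pebble to $w$, and one pebble could then travel to another $v_j$ and make a pile of four.

Put $v_0=r$ and $w_{0i}=a_{v_i}$, and let $W=H\cup\{w_{01},\ldots,w_{0\ell}\}$. Every vertex outside $W+r$ is odd. Let $K_0$ be the component of $r$ in $G-W$. No $w\in H$ is adjacent to $K_0$, since two pebbles placed on $w$ would then reach $r$. So $\kappa\le\ell$. It follows that $\kappa=\ell$ and that $W$ consists exactly of the $w_{ij}$ with $0\le i<j\le\ell$. Moreover, the $K_i$ are distinct components of $G-W$, and every vertex of $N(K_i)$ has the subscript $i$.

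It remains to consider, for $\ell=3$ and up to symmetry, a path from $w_{23}$ to $w_{01}$ with no interior vertex in $W$. Such a path avoids $K_0,\ldots,K_3$. So $v_2$ and $v_3$ could put two pebbles on $w_{23}$, one pebble could travel to $w_{01}$, and $v_1$ could add a second, reaching $r$. Hence no such path exists, and $G$ is framed.\Bx

\noindent\textbf{Proof of Proposition~\ref{upper}}: We use induction on $t$, the case $t=0$ being trivial. By Lemma~\ref{reduced} we may assume that $C$ is not reduced. Then one of the following holds, and we meet one demand using the first that does:
\begin{itemize}
\item[(i)] a target is occupied;
\item[(ii)] a big vertex is adjacent to a target;
\item[(iii)] a gate is occupied;
\item[(iv)] two pairs of pebbles, on one vertex or on two, are adjacent to the same gate.
\end{itemize}
This uses at most four pebbles. It lowers the potential by at most one in (i)--(iii), and by at most two in (iv). So induction applies unless $\pot(C)=t$ and all targets are empty.

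In that case the number of even vertices is $n-(|C|-2t)\le\kappa+2-2t$. Form a digraph whose nodes are the $t$ pairs of pebbles, the odd vertices, and the $t$ demands. Each pair and each odd vertex has arcs to the odd vertices and demands adjacent to it in $G$. It suffices to find $t$ disjoint paths from the pairs to the demands.

If there are none, a set $X$ of at most $t-1$ nodes meets all such paths. It misses some pair, at a vertex $u$, and some demand, at a target $r$. Delete from $G$ every vertex other than $u$ and $r$ that is even or in $X$. This removes at most $(\kappa+1-2t)+(t-1)<\kappa$ vertices. So a path from $u$ to $r$ remains, a contradiction.\Bx

\noindent\textbf{Proof of Theorem~\ref{main}}: Let $F(t)$ be the stated maximum. By Proposition~\ref{lower}, it suffices to show that $C$ reaches $D$ whenever $|D|=t$ and $|C|\ge F(t)$. If a target is occupied, set that pebble aside and use induction, as $F(t)-1\ge F(t-1)$. Otherwise $n+2t-2\le|C|\le2\,\pot(C)+n-1$. Hence $\pot(C)\ge t$, and Proposition~\ref{upper} applies.\Bx

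Taking $t=1$ shows that $\pi(G)=n+1$ exactly when $\kappa^*=1$. So the framed graphs with $\kappa=2$ are the exceptional $2$-connected graphs of~\cite{CHH,BS}. The formula also proves (\ref{c1}) in diameter two and gives the exact slack in the bound of~\cite{HHH}.

\begin{corollary}\label{cor}
If $G$ has diameter two, then $2\le\pi_{t+1}(G)-\pi_t(G)\le4$ and
\[ \pi_t(G)=\pi(G)+4t-4-\min\{2t-2,\ \max\{\kappa^*-2,0\}\}. \]
\end{corollary}

\subsection{Computing the $t$-Pebbling Number}\label{alg}

\begin{corollary}
For graphs of diameter two, $\pi_t(G)$ can be computed in time polynomial in $n$ and $\log t$.
\end{corollary}
\textbf{Proof}: Compute $\kappa$. In a framed graph of diameter two, $w_{ij}$ is the unique common neighbor of $v_i$ and $v_j$. So there are $O(n^4)$ candidate frames, and each is tested by finding the components left when the $w_{ij}$ are deleted.\Bx

\subsection{Graphs of Larger Diameter}\label{large}

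Hoffmann, Matou\v sek, Okamoto, and Zumstein~\cite{HMOZ} showed that $\pi_t(G)$ is eventually linear in $t$, and (\ref{c1}) is known for $t\ge(n-1)/d$~\cite{HHH}. For smaller $t$ the growth can be faster.

\begin{theorem}\label{three}
For every $d\ge3$ there is a constant $c_d$ such that, for every $t\ge2$, some graph $G$ of diameter $d$ satisfies
\[ \pi_t(G)\ge\pi(G)+\tfrac98\,2^d(t-1)-c_d. \]
In particular, (\ref{c1}) and (\ref{c2}) fail in every diameter $d\ge3$.
\end{theorem}
\textbf{Proof}: Let $m=3\cdot2^{d-3}(t-1)$. Take $m$ \emph{units}, the $i$th consisting of a triangle $b_ic_iv_i$ and an edge $a_ib_i$. Make the $c_i$ a clique, and make the $a_i$ a clique together with a new vertex $r$. This graph has diameter three, and $\dist(v_i,r)=3$. Attach a path of length $d-3$ at $r$, with far end $r'$. The resulting graph $G$ has diameter $d$. We show that $\pi(G)\le4m+c_d$ and $\pi_t(G)>7m$, which suffices.

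A unit with at least five pebbles can put two on $a_i$ or on $c_i$. For suppose it cannot. Then $C(a_i)\le1$ and $C(c_i)+\lfloor C(b_i)/2\rfloor+\lfloor C(v_i)/2\rfloor\le1$. Five pebbles then force $C(a_i)=1$ and $\{C(b_i),C(v_i)\}=\{1,3\}$, and a second pebble does reach $a_i$.

If a distribution cannot reach some vertex, then no vertex can collect $2^d$ pebbles. Using the two cliques, we see that fewer than $2^{d+1}$ units have five or more pebbles. As each vertex has fewer than $2^d$ pebbles, $\pi(G)\le4m+c_d$.

Now put seven pebbles on each $v_i$ and none elsewhere, and suppose $t$ pebbles reach $r'$. Let $s_i$ be the net number of moves from $a_i$ to the rest of its clique. Let $x_i$ be the net number of moves into $c_i$ from the rest of its clique. Let $\mu_i$ count the moves starting at $a_i$, $b_i$, or $c_i$. Lemma~\ref{flow} gives $s_i-x_i+\mu_i\le3$. We claim that $x_i\ge3s_i-1$.

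If $s_i\le0$, then $\mu_i\ge-x_i$ gives $x_i\ge(s_i-3)/2$. The claim follows because $x_i$ is an integer.

If $s_i\ge1$, then at least $s_i$ moves start at $a_i$, and at least $2s_i$ start at $b_i$. Also some move starts at $c_i$. Otherwise, give pebbles on $v_i,b_i,a_i$ the weights $1,2,4$. The initial weight is $7$, no move among these vertices increases it, and the moves between $a_i$ and its clique remove at least $8$. Thus $\mu_i\ge3s_i+1$, and $x_i\ge4s_i-2\ge3s_i-1$.

Since $\sum x_i=0$, we get $\sum s_i\le m/3$. This is the net number of moves into $r$ from the $a_i$. So at most $m/(3\cdot2^{d-3})=t-1$ pebbles reach $r'$, a contradiction.\Bx

A further conjecture of~\cite{HHH} asks for a function $f$ with
\begin{equation}\label{c4}
\pi_t(G)\le\frac{2^{\lceil d/2\rceil}-1}{\lceil d/2\rceil}\,n+2^d(t-1)+f(d)
\end{equation}
for all graphs of diameter $d$.

\begin{proposition}
For even $d\ge10$, no value of $f(d)$ makes (\ref{c4}) true.
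\end{proposition}
\textbf{Proof}: Let $d=2k$, and let $m$ be a multiple of $3$. Take $m$ paths of length $d$ that share only an end $r$, with other ends $v_i$. Join each of their vertices except $r$ to a new vertex $w$ by a new path of length $k$, called a \emph{spoke}. This graph has diameter $d$ and $n=mdk+2$.

Put $2^d-1$ pebbles on each $v_i$, and take a shortest sequence that moves a given number of pebbles to $r$. By Lemma~\ref{nocycle}, no move leaves $r$, and each pebble that exits a spoke costs at least $2^k$ pebbles at its other end. Suppose the $i$th path delivers $s_i$ pebbles to $r$, delivers $z_i$ to $w$, and receives $y_i$ from spokes. Weighting its vertices by $2^{\dist(\cdot,v_i)}$, we get
\[ 2^d-1+2^{d-1}y_i\ge2^ds_i+2^kz_i. \]
In particular $y_i\ge s_i$. Also $\sum z_i\ge2^k\sum y_i$. Summing over $i$ gives $\sum s_i\le2m/3$.

So $\pi_t(G)>m(2^d-1)$ for $t=2m/3+1$. The right side of (\ref{c4}) is $m\bigl(d(2^k-1)+\frac23\,2^d\bigr)$ plus a term independent of $m$. For $k\ge5$ and large $m$, this is smaller.\Bx

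\section{Extensions}\label{ext}

In Section~\ref{targets} we show that the equality $\pi(G,t)=\pi_t(G)$ of Theorem~\ref{main} does not extend to all graphs. Section~\ref{open} records two questions that we have not settled.

\subsection{Arbitrary Targets}\label{targets}

The Target Conjecture was previously known for trees, cycles, complete graphs, and cubes~\cite{HHH}, for $2$-paths and $K(m,2)$~\cite{HS}, and for powers of paths~\cite{AH}. Alc\'on and Hurlbert~\cite{AH} also proposed a Strong Target Conjecture, in which the bound $\pi_t(G)$ is lowered by one for each target after the first. The next theorem refutes both.

\begin{theorem}\label{target}
There is a graph $G$ with $\pi(G,2)>\pi_2(G)$.
\end{theorem}

The construction starts from a \emph{core} with vertices $r_1,r_2,x_1,x_2,y_1,y_2$ and four \emph{sources} $s_{ij}$, where $i,j\in\{1,2\}$. Each $x_i$ is adjacent to $r_1,s_{i1},s_{i2}$, and each $y_j$ is adjacent to $r_2,s_{1j},s_{2j}$.

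\begin{lemma}\label{core}
In the core, two pebbles on each source can deliver two pebbles to any one vertex. Three pebbles on each source cannot deliver one pebble to each of $r_1$ and $r_2$.
\end{lemma}
\textbf{Proof}: The first statement is clear. For the second, Lemma~\ref{flow} allows only two moves from $\{x_1,x_2,y_1,y_2\}$. These must go from some $x_i$ to $r_1$ and from some $y_j$ to $r_2$. They need four pebbles on $x_i$ and $y_j$. But only three sources are adjacent to $x_i$ or $y_j$, and each can make just one move.\Bx

We now attach to each source a graph that forces every large distribution to supply it.

\noindent\textbf{Proof of Theorem~\ref{target}}: Let $e$ be a large integer; all asymptotics are as $e\to\infty$. Build a graph $F$ as follows.
\begin{itemize}
\item Join a vertex $z$ to the roots of $2^{e+5}$ complete binary trees of height $8e$.
\item Extend each leaf by a path of length two, whose end we call a \emph{valve}. The vertices so far, other than $z$, are \emph{tree vertices}.
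\item Join each tree vertex to $z$ by a new path of length $e$, its \emph{shortcut}.
\item Attach to each valve a pendant path of length $e$, whose end we call a \emph{tip}.
\end{itemize}
There are $2^{9e+5}$ valves, each at depth $8e+3$ in the tree. Every vertex of $F$ is within distance $2e$ of $z$.

Form $G$ from the core and four copies of $F$, joining each source to the vertex $z$ of its own copy by a path of length $2e$. Then $\diam(G)\le8e+4$. Put $M=2^{11e+5}$. We show that $\pi_2(G)\le\frac{15}4M<\pi(G,2)$.

\emph{The lower bound on $\pi(G,2)$.} Let $\sigma=\frac{15}{16}2^e$, and put $2^e\sigma$ pebbles on every tip. The total is $\frac{15}4M$. Suppose a shortest sequence of moves reaches both $r_1$ and $r_2$. By Lemma~\ref{nocycle} and the remark after it, no move goes from a vertex $z$ into its copy of $F$, or from a source toward its $z$.

For a vertex $x$ of the forest $F-z$, consider the weight $\sum_uC(u)2^{-\dist(u,x)}$, with distances taken in that forest. It never increases, and it bounds the number of pebbles on $x$. At a valve the initial weight is at most
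\[ \sigma\Bigl(1+\sum_{i\ge1}2^{i-1}2^{-2i-4}\Bigr)=\frac{33}{32}\,\sigma<2^e. \]
The same computation gives at most $\frac9{16}\sigma$ at every other tree vertex. So the neighbor of $z$ on a shortcut has weight less than $2$, and it never sends a pebble.

Each binary tree has weight $\sigma/4$ at its root. Hence $z$ receives at most $2^{e+5}\sigma/8<4\cdot2^{2e}$ pebbles, and each source receives at most three from outside the core. This contradicts Lemma~\ref{core}.

\emph{The upper bound on $\pi_2(G)$.} Suppose $|C|\ge\frac{15}4M$ and $C$ cannot move two pebbles to some vertex. Then no vertex can collect $\Lambda=2^{8e+5}$ pebbles. We use the elementary fact that $p$ pebbles on a path of length $L$ can deliver $\lfloor p/2^L\rfloor$ to an end.

The \emph{arm} of a valve is the path of length $2e$ from $z$ along its shortcut to its tip, with $z$ omitted. The arms of one copy of $F$ deliver fewer than $\Lambda$ pebbles to $z$. So they hold at most $(2^{9e+5}+\Lambda)2^{2e}=(1+o(1))M$ pebbles.

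The other $O(e2^{9e})$ vertices of the copy are within distance $e$ of $z$. By the same argument they hold $O(e2^{10e})=o(M)$ pebbles. The $O(e)$ vertices outside the four copies hold $O(e\Lambda)=o(M)$. It follows that the arms of \emph{each} copy hold at least $(\frac34-o(1))M$ pebbles.

An arm with $p$ pebbles can deliver at least $p/2^e-2$ to its valve. So the valves of each copy collect at least $(\frac34-o(1))2^{10e+5}$ pebbles. Move these up the trees, leaving at most one on each tree vertex. A pebble left at depth $i$ costs $2^{-i}$ at $z$, and these costs total $O(e2^e)$. Thus each $z$ receives at least
\[ (\tfrac34-o(1))\,2^{10e+5}\,2^{-8e-3}-O(e2^e)=(3-o(1))\,2^{2e}\ge2\cdot2^{2e} \]
pebbles. So two pebbles can reach any vertex outside the core, or all four sources at once. By Lemma~\ref{core} they can reach any vertex of $G$, a contradiction.\Bx

\subsection{Remaining Questions}\label{open}

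We have not decided whether the Strong Target Conjecture holds in diameter two. Nor do our examples contradict the bound $\pi_t(G)\le1.5n+8t-6$ conjectured in~\cite{HHH} for diameter three. Theorem~\ref{three} shows only that this bound cannot be deduced from the case $t=1$ by way of (\ref{c2}).

\end{document}
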